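# The simplex-cluster theorem for finite vector spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k>d\ge2$ and $n\ge(d+1)k/d$. We prove that a family of $k$-dimensional subspaces of $\mathbb F_q^n$ containing no $d$-simplex-cluster has at most ${n-1\brack k-1}$ members, with equality only for a star. This holds for every $q$, with no largeness assumption on any parameter. It settles the Currier–Shahriari cluster conjecture and establishes the vector-space analogues of the Erdős–Chvátal simplex conjecture and the Keevash–Mubayi simplex-cluster conjecture.

## 1. Introduction

Let $V=\mathbb F_q^n$. Write $[j]=(q^j-1)/(q-1)$, and let ${n\brack k}$ be the number of $k$-dimensional subspaces ($k$-*spaces*) of $V$. A *point* is a 1-space. A *star* is the family of all ${n-1\brack k-1}$ $k$-spaces through a point.

- A *$d$-simplex* consists of $d+1$ $k$-spaces with zero intersection, every $d$ of which have a common point.
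- An *$r$-cluster* consists of $r$ distinct $k$-spaces with zero intersection whose sum has dimension at most $2k$.
- A *$d$-simplex-cluster* is a $d$-simplex that is also a $(d+1)$-cluster.

A star contains none of these configurations.

**Previous results for sets.** Erdős (for $d=2$) and Chvátal [3] conjectured that stars are the largest simplex-free families. Frankl and Füredi [7], Mubayi and Verstraëte [16], Keller and Lifshitz [13] and Currier [5] proved major cases, and a recent preprint of Huang [11] completes the proof. Mubayi's corresponding conjecture for clusters [15] was proved by Currier [4]. Keevash and Mubayi [12] conjectured the common strengthening to simplex-clusters. After work of Currier [5] and others, this is proved in a recent preprint of Wu and Feng [18].

**Previous results for subspaces.** To our knowledge, the best results were the following.

- Chowdhury and Patkós [2] determined the largest $r$-wise intersecting families. This solves the cluster problem for $n\le 2k$ and the $d$-simplex problem for $n<dk/(d-1)$.
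- Currier and Shahriari [6] proved the star bound for 3-clusters when $n\ge2k$, with uniqueness when $n>2k$. They conjectured the bound and uniqueness for $r$-clusters whenever $3\le r\le k$ and $n\ge rk/(r-1)$.
- The transfer theorem of Liu, Yu, Feng and Li [14] turns the set results into the bound $\frac kn{n\brack k}$ for $n\ge2k$. A star has fewer than $q^{k-n}{n\brack k}$ members, so this leaves an exponential gap.

We solve all three problems for subspaces.

**Theorem 1.** *Let $q$ be a prime power, $k>d\ge2$ and $n\ge(d+1)k/d$. If a family $\mathcal F$ of $k$-spaces in $V$ contains no $d$-simplex-cluster, then*
$$|\mathcal F|\le{n-1\brack k-1},$$
*with equality if and only if $\mathcal F$ is a star.*

**Corollary 2.** *The same conclusion holds under either of the following hypotheses.*

*(a) $\mathcal F$ contains no $d$-simplex, where $k>d\ge2$ and $n\ge(d+1)k/d$.*

*(b) $\mathcal F$ contains no $r$-cluster, where $3\le r\le k+1$ and $n\ge rk/(r-1)$.*

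Part (b) contains the Currier–Shahriari conjecture. Section 8 shows that the lower bounds on $n$ and the upper bounds on $d$ and $r$ are best possible.

**Method.** We assign to the members of $\mathcal F$ weights of total at most ${n\brack k}$, so that each member receives at least $[n]/[k]$. Counting codimension-one subsets of small degree is classical in this subject. Combining that count with links of $d$-sets is due to Currier [5], and Lemma 6 extends his construction of simplices. The set analogue of our "thin" members also receives special treatment in [18].

The cyclic orderings and partitions of the ground set used in [11, 18] have no direct counterpart here. The two main new steps are Proposition 7, which builds a simplex around a single subspace when $n-k$ is small, and Lemma 8, which reweights each link that has a small blocking subspace.

## 2. Results used

**Theorem A.** *Consider a family of subspaces of an $M$-space, any two of which have a common point. Let $\alpha_j$ be the proportion of all $j$-spaces that belong to it. Then:*

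1. *$\alpha_j\le[j]/[M]$ for $1\le j\le M/2$* (Hsieh [10], Frankl–Wilson [8]);
2. *$q^{M-j}\alpha_j+\alpha_{M-j}\le1$ for $1\le j<M/2$* (Gerbner–Patkós [9]; also stated in [6]).

**Theorem B** (Chowdhury–Patkós [2]). *Let $r\ge3$ and $rk\le(r-1)n$. If any $r$ members of a family of $k$-spaces in $V$ have a common point, then the family has at most ${n-1\brack k-1}$ members, with equality only for a star.*

**Theorem C** (Blokhuis et al. [1]; Wang–Xu–Zhang [17] for $q=2$, $N=2s+1$). *Let $s\ge2$ and $N\ge2s+1$. A pairwise intersecting family of $s$-spaces in an $N$-space with no common point has size at most*
$${N-1\brack s-1}-q^{s(s-1)}{N-s-1\brack s-1}+q^s.$$

We also use the standard fact that exactly
$$q^{(z-b)(k-b)}{z\brack b}{n-z\brack k-b}\tag{1}$$
$k$-spaces of $V$ meet a fixed $z$-space in dimension $b$.

## 3. Kernels and weights

Let $\mathcal F$ be any family of $k$-spaces, with $2\le k<n$. A *member* always means a member of $\mathcal F$. Put
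$$m=n-k,\qquad \rho=\frac{[n]}{[k]}=1+\frac{q^k[m]}{[k]},\qquad \theta=\frac{q[m-1]}{[2][m]}.$$
Thus ${n\brack k}=\rho{n-1\brack k-1}$.

Let $S$ be a $k$-space, not necessarily a member. A *neighbour* of $S$ is a member $C$ with $\dim(S\cap C)=k-1$. Its *direction* is the $(k+1)$-space $S+C$. The *kernel* $K(S)$ is the intersection of $S$ with all its neighbours.

For a member $A$ and a $(k+1)$-space $W\supset A$, let $K_W(A)$ be the intersection of $A$ with all its neighbours that do not lie in $W$. Then $K(A)\subseteq K_W(A)$. Call $A$ *thin* if $K_W(A)=A$ for some $W$, that is, if its neighbours have at most one direction.

The *degree* $\deg H$ of a $(k-1)$-space $H$ is the number of members containing it. If $\deg H>0$, put
$$f(H)=\frac{[m+1]}{\deg H}\ge1.$$
For a hyperplane $H$ of a member $A$, the definitions give two facts.

**(F1)** If $H\not\supseteq K(A)$, then $\deg H=1$, so $f(H)=1+q[m]$.

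**(F2)** If $H\not\supseteq K_W(A)$, then every member containing $H$ lies in $W$. Hence $\deg H\le q+1$ and $f(H)\ge1+\theta q[m]$.

For a proper subspace $X$ of a member $A$, let $\omega_X(A)$ be the average of $f(H)$ over the hyperplanes $H$ of $A$ containing $X$.

**Lemma 3.** *Let $\dim X=x<k$. Then*
$$\sum_{A\in\mathcal F,\ A\supset X}\omega_X(A)\le{n-x\brack k-x}.$$
*If $X\subset A\in\mathcal F$ and $K(A)\not\subseteq X$, then $\omega_X(A)\ge[n-x]/[k-x]$.*

*Proof.* Each $(k-1)$-space of positive degree containing $X$ contributes $[m+1]/[k-x]$ to the sum. There are at most ${n-x\brack k-x-1}$ such spaces, which gives the first claim.

For the second, take a point $p$ of $K(A)$ outside $X$. Of the $[k-x]$ hyperplanes of $A$ containing $X$, exactly $q^{k-x-1}$ avoid $p$. By (F1),
$$\omega_X(A)\ge1+\frac{q^{k-x}[m]}{[k-x]}=\frac{[n-x]}{[k-x]}.\qquad\square$$

**Lemma 4.** *Suppose $|\mathcal F|\ge{n-1\brack k-1}$. Suppose $w:\mathcal F\to\mathbb R$ satisfies $\sum_Aw(A)\le{n\brack k}$, and $w(A)\ge\rho$ for every member $A$, strictly whenever $K(A)=0$. Then $\mathcal F$ is a star.*

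*Proof.* The hypotheses force $|\mathcal F|={n-1\brack k-1}$ and $K(A)\ne0$ for every member. Lemma 3 with $X=0$ then gives $\omega_0(A)=\rho$ for every member.

Take a member $A$ and a point $p$ of $K(A)$. Equality in Lemma 3 means that every hyperplane of $A$ through $p$ has degree $[m+1]$. Thus every $k$-space $A'$ through $p$ with $\dim(A\cap A')=k-1$ is a member. For such an $A'$, all $k$-spaces through $p$ in $A+A'$ are therefore members. So every hyperplane of $A'$ through $p$ has degree greater than one, and contains $K(A')$ by (F1). Hence $K(A')=p$.

Repeating this step reaches every $k$-space through $p$. ∎

## 4. Building simplices

A *block* is a $(k+1)$-space $W$ such that the members contained in $W$ have zero intersection. In particular, a thin member with zero kernel lies in a block.

Let $Y$ be a $k$-space or a block, and let $T\subseteq Y$ have dimension at least two. We call $T$ *good for $Y$* if either

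- $Y$ is a block; or
- $Y$ is a $k$-space, $T\cap K(Y)=0$, and the neighbours of $Y$ not containing $T$ have at least two directions.

**Lemma 5.** *Let $A$ be a member. If $T\subseteq A$ has dimension at least two, satisfies $T\cap K(A)=0$ and is not good for $A$, then $T\subseteq K_W(A)$ for some $W$. Moreover, the sum over $W$ of the spaces $K_W(A)/K(A)$ is direct.*

*Proof.* For the first claim, take $W$ to be the common direction of the neighbours not containing $T$. For the second, each neighbour with direction $W$ contains $K_{W'}(A)$ for all $W'\ne W$. Thus $K_W(A)\cap\sum_{W'\ne W}K_{W'}(A)$ lies in every neighbour of $A$. ∎

**Lemma 6.** *Let $Y$ be a $k$-space or a block, and let $B_1,\dots,B_u$ be members, with $u\ge0$. Suppose that*
$$T=Y\cap B_1\cap\dots\cap B_u$$
*is good for $Y$, has dimension $t$, and becomes larger if any $B_j$ is omitted. Then $\mathcal F$ contains a $(t+u-1)$-simplex. If $u\le1$, it contains a $(t+u-1)$-simplex-cluster.*

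*Proof.* We first choose members $A_1,\dots,A_t$, each meeting $Y$ in a hyperplane of $Y$, such that $P=\bigcap_i A_i$ satisfies $Y=T\oplus P$. If $Y$ is a block, this is immediate.

If $Y$ is a $k$-space, each neighbour not containing $T$ cuts out a hyperplane of $T$, and the corresponding functionals span $T^*$. Choose $A_1,\dots,A_t$ giving a basis. If they all have the same direction, use basis exchange to replace one of them by a neighbour with another direction. Since $t\ge2$, two directions now occur. These intersect in $Y$, so $P\subseteq Y$, and hence $Y=T\oplus P$.

The intersection of all the $A_i$ and $B_j$ is $P\cap T=0$. If we omit one $A_i$, the remaining spaces share a point of $T$. If we omit one $B_j$, the remaining $B$'s meet $Y$ in a common subspace of dimension greater than $t$, which meets $P$. So these $t+u$ spaces form a simplex; in particular they are distinct.

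Suppose $u\le1$. If $Y$ is a $k$-space, their sum has dimension at most $k+t+(k-t)=2k$. If $Y$ is a block, it has dimension at most $(k+1)+(k-t)\le 2k$ when $u=1$, and at most $k+1$ when $u=0$. ∎

**Standing assumptions for Sections 5–7.** Let the parameters be as in Theorem 1. Assume that $\mathcal F$ has no $d$-simplex-cluster and that $|\mathcal F|\ge{n-1\brack k-1}$. We must show that $\mathcal F$ is a star. Put
$$s=k-d\ge1.$$

If $dm<n$, then any $d$ $k$-spaces have a common point, and $n<2k$. Any $d+1$ members with zero intersection would then form a simplex-cluster, so Theorem B finishes the proof. We may therefore assume $dm\ge n$, or equivalently
$$(d-1)(m-1)\ge s+1.\tag{2}$$
In particular $m\ge2$. We treat the cases $m\le s$, $s=1$ and $2\le s<m$ in turn.

## 5. Small codimension

**Proposition 7.** *Let $Y$ be a block, or a member with $K(Y)=0$ and $\dim K_W(Y)\le2$ for all $W$. Then $\dim Y-d\le m-1$. In particular, if a block exists then $m\ge s+2$.*

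*Proof.* Suppose $\dim Y-d\ge m$. Then $m\le s+1<k$, so $n<2k$ and $\mathcal F$ contains no $d$-simplex at all. Write
$$\dim Y-d=(u-1)(m-1)+a,\qquad 1\le a\le m-1.$$
Then $u\ge2$, and (2) gives $u\le d-1$. Put $t=d+1-u\ge2$, so that
$$\dim Y=t+(u-1)m+a.$$
Let $\mu=1/\rho$. The family $\mathcal F$ has density at least $\mu$ among all $k$-spaces, and $q^{-m-1}<\mu<q^{-m}$.

*Step 1: reduction to two members.* Let $Z$ have dimension $z\ge2m+3$. A union bound over the hyperplanes of $V$ containing $Z$ shows that the proportion of $k$-spaces $B$ with $B+Z\ne V$ is at most
$$\frac{[n-z][m]}{[n]}<q^{m-z}<\mu.$$
So some member meets $Z$ in dimension $z-m$. Applying this $u-2$ times, we find members $B_1,\dots,B_{u-2}$ such that
$$Z=Y\cap B_1\cap\dots\cap B_{u-2}$$
has dimension $t+M$, where $M=m+a\le2m-1$.

For a $t$-space $T\subset Z$ that is good for $Y$, put
$$\mathcal J_T=\{(B\cap Z)/T:\ T\subset B\in\mathcal F\}.$$
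For other $T$, put $\mathcal J_T=\varnothing$. Each $\mathcal J_T$ is an intersecting family in the $M$-space $Z/T$. Indeed, suppose $Z\cap B\cap B'=T$ for members $B,B'$. The codimension of $T$ in $Y$ exceeds $(u-1)m$, so none of $B_1,\dots,B_{u-2},B,B'$ can be omitted. Lemma 6 would give a $d$-simplex.

Choose a uniformly random $k$-space $B$ of $V$, and then a uniformly random $t$-space $T\subset B\cap Z$. This is possible because $\dim(B\cap Z)\ge t+a$. Let $E$ be the event that $B\in\mathcal F$ and $T$ is good for $Y$. We bound $\Pr(E)$ in two ways.

*Step 2: a lower bound.* If $Y$ is a block or $t\ge3$, every $T$ is good. Otherwise, Lemma 5 shows that a $b$-space in $Y$ contains at most $\lfloor b/2\rfloor$ 2-spaces that are not good. For $b\ge3$,
$$\lfloor b/2\rfloor\Big/{b\brack2}\le\tfrac27q^{2-b}.$$
For $b=3$ and $b=4$ this reads $7q\le2[3]$ and $7q^2\le(q^2+1)[3]$. For $b\ge5$ it follows from ${b\brack2}\ge q^{2b-4}$. Since $\dim(B\cap Z)\ge a+2$, we obtain in all cases
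$$\Pr(E)\ge\mu\left(1-\tfrac27q^{-a}\right)>\mu-\tfrac27q^{-M}.\tag{3}$$

*Step 3: an upper bound.* For $a\le j\le M$, let $\pi_j=\Pr(\dim(B\cap Z)=t+j)$. Taking the ratio of consecutive terms in (1) gives
$$\pi_{j+1}\le\frac{q}{(q^{t+j+1}-1)(q^{j-a+1}-1)}\,\pi_j\le\tfrac23q^{-j-1}\pi_j.\tag{4}$$
Since $a\le m-1$, it follows that
$$\sum_{j>m}\pi_j\le2\pi_{m+1}\le q^{-2m-1}\le\tfrac14q^{-M}.\tag{5}$$

Let $\alpha_j$ be the proportion of $j$-spaces of $Z/T$ lying in $\mathcal J_T$, averaged over all $t$-spaces $T\subset Z$. Given $\dim(B\cap Z)$, the flag $T\subset B\cap Z$ is uniform in $Z$. Hence $\Pr(E)\le\sum_j\pi_j\alpha_j$.

Put $\delta_j=\alpha_j-[j]/[M]$. Theorem A gives $\delta_j\le0$ for $j\le M/2$. Because $q^{M-j}[j]+[M-j]=[M]$, it also gives $\delta_{M-j}\le-q^{M-j}\delta_j$ for $j<M/2$. For $a\le j<M/2$, (4) gives $q^{M-j}\pi_{M-j}\le\pi_j$, and therefore
$$\pi_j\delta_j+\pi_{M-j}\delta_{M-j}\le0.$$
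The interval $a\le j\le m$ is symmetric under $j\mapsto M-j$, so $\sum_{j=a}^m\pi_j\delta_j\le0$. With (5), this yields
$$\Pr(E)\le\sum_{j=a}^M\pi_j\frac{[j]}{[M]}+\tfrac14q^{-M}.$$

The expected number of points in $B\cap Z$ is $\sum_j\pi_j[t+j]=\mu[t+M]$. Using $[t+j]=[t]+q^t[j]$, $t\ge2$ and $\mu<1/4$, we get
$$\sum_j\pi_j\frac{[j]}{[M]}=\mu-\frac{(1-\mu)(1-q^{-t})}{q^M-1}<\mu-\tfrac9{16}q^{-M}.$$
Thus $\Pr(E)<\mu-\frac5{16}q^{-M}$. This contradicts (3), because $\frac5{16}>\frac27$. ∎

**Proof of Theorem 1 when $m\le s$.** We apply Lemma 4 with $w=\omega_0$. By Lemma 3, it suffices to show that $\omega_0(A)>\rho$ whenever $K(A)=0$.

For such an $A$, Proposition 7 gives a $W$ and a 3-space $U\subseteq K_W(A)$. It also shows that $W$ is not a block, so the members in $W$ have a common point $p$. Since $K(A)=0$, this point lies outside $K_W(A)$.

There are $q^{k-1}-q^{k-4}$ hyperplanes $H$ of $A$ containing neither $U$ nor $p$. Each has degree one: a member containing $H$ lies in $W$ by (F2), and so equals $H+p=A$. A further $q^{k-4}[3]$ hyperplanes contain $p$ but not $U$, and (F2) applies to these. Hence
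$$\omega_0(A)\ge1+\frac{q[m]}{[k]}\left(q^{k-1}+q^{k-4}(\theta[3]-1)\right).$$
As $m\ge2$, we have $\theta[3]\ge q[3]/[2]^2>1$. So $\omega_0(A)>\rho$. ∎

## 6. The case $s=1$

Here $k=d+1\ge3$. Lemma 6 with $u=0$ gives:

$(*)$ *If a $k$-space $S$ has neighbours with two different directions, then $K(S)\ne0$.*

Let $\mathcal G$ be the set of members with zero kernel. If $\mathcal G$ is empty, Lemmas 3 and 4 finish the proof. Otherwise, $(*)$ shows that every member of $\mathcal G$ is thin. So a block exists, and $m\ge3$ by Proposition 7.

Let $\mathcal H$ be the set of hyperplanes of members of $\mathcal G$ that have degree at least two. The members containing a given $H\in\mathcal H$ lie in a single $(k+1)$-space $W$, and any two of them span $W$. There are $q^2[m-1]$ $k$-spaces $S\supset H$ not contained in $W$. Each such $S$ is a non-member and has neighbours with two directions, so $K(S)\ne0$.

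Since $S\notin\mathcal F$, every hyperplane of $S$ of positive degree contains $K(S)$. Thus $S$ has at most $[k-1]$ hyperplanes in $\mathcal H$ and at least $q^{k-1}$ hyperplanes of degree zero. If $z_0$ is the number of $(k-1)$-spaces of degree zero, double counting gives
$$[m+1]z_0\ge e|\mathcal H|,\qquad\text{where } e=\frac{q^{k-1}}{[k-1]}\,q^2[m-1]>q^{m+1}-q^2.$$

For a member $A$, define $w(A)$ as the average, over the hyperplanes $H$ of $A$, of
$$\frac{[m+1]+e\,\mathbf 1_{H\in\mathcal H}}{\deg H}.$$
Then $w\ge\omega_0$, and
$$\sum_Aw(A)=\frac{[m+1]\left({n\brack k-1}-z_0\right)+e|\mathcal H|}{[k]}\le{n\brack k}.$$

Let $A\in\mathcal G$, and note that $\rho=q^m+[m]/[k]$. A hyperplane of $A$ of degree one contributes the term $[m+1]>\rho$. Every other hyperplane lies in $\mathcal H$ and has degree at most $q+1$. Its term therefore exceeds
$$\frac{[m+2]-q^2}{[2]}=q^m+\frac{[m]-q^2}{[2]}\ge q^m+\frac{[m]}{[3]}\ge\rho,$$
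where we used $m\ge3$ and $k\ge3$. So $w(A)>\rho$, and Lemma 4 applies. ∎

## 7. The case $2\le s<m$

Here $k\ge4$ and $m\ge3$. Put
$$N=m+s,\qquad \Gamma={N-1\brack s-1},\qquad R=\frac{[N]}{[s]},\qquad c=\frac{(q+1)R}{[m+1]}.$$
Then $R>q^m$ and $1\le c\le R$. Let $\kappa=3/4$ if $q=2$ and $s\ge3$, and let $\kappa=1$ otherwise.

### 7.1. Weights in a link

For a $d$-space $D$, let $\mathcal F_D$ be the set of members containing $D$. We also regard them as $s$-spaces in the $N$-space $V/D$. Put
$$\mathcal I_D=\{A\in\mathcal F_D:\ A\cap B\ne D\text{ for all }B\in\mathcal F_D\}.$$
By Lemma 6 with $u=1$, if $D$ is good for a member $A$, then $A\in\mathcal I_D$.

Call $D$ *active* if there is a subspace $Y\supset D$ with $\dim(Y/D)\le m-1$ such that $Y\cap B\ne D$ for all $B\in\mathcal F_D$. If $\mathcal I_D\ne\varnothing$, then $D$ is active.

For $A\in\mathcal F_D$, define
$$\lambda_D(A)=\min\{\omega_X(A):\ D\subset X\subset A,\ \dim X=d+1\},$$
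and let $\nu(A)$ be the minimum of $f$ over all hyperplanes of $A$. Since $\omega_D(A)$ is the average of these values $\omega_X(A)$, we have
$$1\le\nu(A)\le\lambda_D(A)\le\omega_D(A).$$
Now define
$$w_D(A)=\begin{cases}\kappa\lambda_D(A)+(c-\kappa)\nu(A)+(R-c)\mathbf 1_{A\in\mathcal I_D}&\text{if $D$ is active},\\ \omega_D(A)&\text{otherwise.}\end{cases}$$
In both cases,
$$w_D(A)\ge1+\kappa(\lambda_D(A)-1)+(R-1)\mathbf 1_{A\in\mathcal I_D}.\tag{6}$$
Also, by (F2),
$$w_D(A)\ge c\,\nu(A)\ge R\qquad\text{if $D$ is active and $A$ is thin.}\tag{7}$$

**Lemma 8.** *For every $d$-space $D$, we have $\sum_{A\in\mathcal F_D}w_D(A)\le R\Gamma={N\brack s}$.*

*Proof.* If $D$ is not active, this is Lemma 3. Assume that $D$ is active, and work in $V/D$. All sums are over $\mathcal F_D$.

If $\mathcal F_D$ has a common point $X/D$, then $w_D\le R\lambda_D\le R\omega_X$, and Lemma 3 gives the result. Assume it has no common point.

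Every member of $\mathcal F_D$ contains one of the at most $[m-1]$ points of the subspace $Y/D$ witnessing activity. Applying Lemma 3 at each of these points gives
$$\sum\lambda_D(A)\le[m-1]\Gamma.\tag{8}$$
Consequently,
$$\frac{1}{R\Gamma}\sum w_D(A)\le\frac{(q+1)[m-1]}{[m+1]}+\left(1-\frac cR\right)\frac{|\mathcal I_D|}{\Gamma}.\tag{9}$$
The first term on the right is less than $(q+1)/q^2\le3/4$. We may therefore assume $|\mathcal I_D|>\Gamma/4$.

We claim that
$$|\mathcal I_D|\le h:=\Gamma-q^{s(s-1)}{m-1\brack s-1}+q^s.$$
If $\mathcal I_D$ has no common point, this is Theorem C. If it has a common point $x$, choose $B\in\mathcal F_D$ avoiding $x$. By (1), exactly $h-q^s$ $s$-spaces contain $x$ and meet $B$, which proves the claim.

*Suppose $s=2$.* Then $h=[3]$ and $\Gamma=[m+1]$, so $h>\Gamma/4$ forces $m=3$. In that case $c/R=1/(q^2+1)$ and $h/\Gamma<1/q$. The right side of (9) is then less than $(2q+1)/(q^2+1)\le1$.

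*Suppose $s\ge3$.* Put $\Gamma_2={N-2\brack s-2}<q^{-m}\Gamma$. We have $h\le[s]\Gamma_2$. To see this, fix an $s$-space $B$ and a point $x$ outside it. There are $[s]\Gamma_2$ pairs $(y,C)$ with $y$ a point of $B$ and $C$ an $s$-space containing $x+y$. Each of the $h-q^s$ possible spaces $C$ occurs at least once. The $[s]$ of them inside $B+x$ occur $[s-1]\ge q+1$ times each, giving an overcount of at least $q^s$.

Thus
$$\frac14<\frac h\Gamma<\frac{q^{s-m}}{q-1},$$
which forces $q=2$ and $m=s+1$. In this last case put $Q=2^s\ge8$. Then
$$\kappa=\tfrac34,\qquad R>2Q,\qquad c=\frac{3R}{4Q-1},\qquad \Gamma_2<\frac{\Gamma}{2Q}.$$

Since $|\mathcal I_D|>\Gamma_2$, the family $\mathcal I_D$ has at most one common point. Fix $A_0\in\mathcal I_D$. Every member of $\mathcal F_D$ contains one of the $Q-1$ points $x$ of $A_0$.

If some $A_x\in\mathcal I_D$ avoids $x$, then every member through $x$ contains one of the $Q-1$ 2-spaces $x+y$ with $y$ a point of $A_x$. By Lemma 3, the sum of $\nu$ over these members is at most $(Q-1)\Gamma_2$. For the possible common point of $\mathcal I_D$, Lemma 3 bounds the corresponding sum by $\Gamma$. Hence
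$$\sum\nu(A)\le\left(1+\frac{(Q-2)(Q-1)}{2Q}\right)\Gamma\le\frac{4Q-1}{8}\,\Gamma.$$
Together with (8), this gives
$$\sum w_D(A)\le\tfrac34(Q-1)\Gamma+\left(c-\tfrac34\right)\frac{4Q-1}8\Gamma+Rh\le\tfrac38R\Gamma+\tfrac38Q\Gamma+Rh\le\tfrac9{16}R\Gamma+Rh.$$

It remains to check that $h/\Gamma\le7/16$. Here $\Gamma={2s\brack s-1}$, and
$$\frac{2^{s(s-1)}{s\brack s-1}}{\Gamma}=\prod_{i=2}^s\frac{2^s(2^i-1)}{2^{s+i}-1}>\prod_{i\ge2}(1-2^{-i})\ge\frac34\cdot\frac78\cdot\left(\frac{15}{16}\right)^2>0.576.$$
Also $2^s/\Gamma<0.013$. Indeed, it equals $8/651$ for $s=3$, and for $s\ge4$ we can use $\Gamma\ge2^{s^2-1}$. Therefore $h/\Gamma<0.437<7/16$. ∎

### 7.2. Averaging over links

For a member $A$, define $w(A)=\mathbb E\,w_D(A)$, where $D$ is a uniformly random $d$-space of $A$. By Lemma 8,
$$\sum_Aw(A)\le{n\brack d}{n-d\brack k-d}\Big/{k\brack d}={n\brack k}.$$
By Lemma 4, it remains to show that $w(A)\ge\rho$, strictly if $K(A)=0$.

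Fix $A$, and write $K=K(A)$ and $K_W=K_W(A)$. The probability that $D$ avoids a given point of $A$ is $\xi=q^d[s]/[k]<1$, and
$$(R-1)\xi=\rho-1.\tag{10}$$

**Lemma 9.** *Let $U\subseteq A$ and $\tau\ge0$. Suppose $f(H)\ge1+\tau q[m]$ for every hyperplane $H$ of $A$ not containing $U$. Put*
$$L=\frac{\kappa\,\mathbb E(\lambda_D(A)-1)}{\rho-1}.$$
*Then $L\ge\tau/2$ if $\dim U\ge2$, and $L\ge\tau$ if $\dim U\ge3$.*

*Proof.* Let $j=\dim U$, and let $e_D$ be the number of hyperplanes of $A$ containing $D+U$. A $(d+1)$-space $X$ with $D\subset X\subset A$ lies in $[s-1]$ hyperplanes of $A$, at most $e_D$ of which contain $U$. Thus
$$\lambda_D(A)-1\ge\tau q[m]\left(1-\frac{e_D}{[s-1]}\right).$$
Since $\mathbb E\,e_D=[k-j][s]/[k]$, we obtain $L\ge\tau\gamma_j$, where
$$\gamma_j=\kappa q^{1-k}\left([k]-\frac{[s]}{[s-1]}[k-j]\right).$$
This increases with $j$, so it suffices to show $\gamma_2\ge1/2$ and $\gamma_3\ge1$.

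If $\kappa=1$, use $[s]/[s-1]\le q+1$ together with
$$[k]-(q+1)[k-2]\ge\tfrac12q^{k-1},\qquad [k]-(q+1)[k-3]\ge q^{k-1}.$$
If $\kappa=3/4$, then $q=2$ and $[s]/[s-1]\le7/3$. Hence $\gamma_j\ge\frac32(1-\frac73\,2^{-j})$, which gives $\gamma_2\ge5/8$ and $\gamma_3\ge17/16$. ∎

**Thin members.** Suppose $A$ is thin and $K$ contains a point $p$. Whenever $D$ avoids $p$, we have $w_D(A)\ge R$. This follows from (7) if $D$ is active and from Lemma 3 otherwise. Since always $w_D(A)\ge1$, (10) gives $w(A)\ge\rho$.

Suppose $A$ is thin and $K=0$. Then $A$ lies in a block $W$, and $s+1\le m-1$ by Proposition 7. By Lemma 6, no member meets $W$ in dimension exactly $d$. So $W$ witnesses that every $d$-space $D\subset A$ is active. Now (7) gives $w(A)\ge R>\rho$.

**Members that are not thin.** Let $g$ be the probability that $D$ is good for $A$. By (6) and (10),
$$\frac{w(A)-1}{\rho-1}\ge\frac g\xi+L,\tag{11}$$
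where $L\ge0$ is as in Lemma 9. If $\dim K\ge3$, then (F1) and Lemma 9 give $L\ge1$, and we are done.

Assume $\dim K\le2$. Let $\beta$ be the probability that $D$ is not good, conditional on $D\cap K=0$. We claim that
$$\beta\le2q^{-4},\quad\text{or else some $K_W$ is a hyperplane of $A$ and }\beta\le q^{-2}.\tag{12}$$

Under the conditioning, $(D+K)/K$ is a uniform $d$-space in $A/K$. It lies in a given subspace of codimension $i$ with probability at most $q^{-di}\le q^{-2i}$. By Lemma 5, we need only consider the spaces $K_W/K$ of dimension at least two. Let $v$ be their number. They are proper subspaces, because $A$ is not thin. If $v=0$, then $\beta=0$. If $v=1$, (12) is immediate. If $v\ge2$, their sum is direct, so each has codimension at least $2(v-1)$. Then $\beta\le vq^{-4(v-1)}\le2q^{-4}$. This proves (12). In particular $\beta\le1/4$.

*Suppose $\dim K=2$.* Then (F1) and Lemma 9 give $L\ge1/2$. Moreover,
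$$\frac g\xi=\frac{q^k-q^{d+1}}{q^k-q}(1-\beta)>(1-q^{1-s})(1-\beta).$$
If $s\ge3$, this is at least $9/16$. If $s=2$, then $D\cap K=0$ implies $D+K=A$, so $D$ lies in no $K_W$. Then $\beta=0$ and $g/\xi>1/2$. In both cases, (11) gives $w(A)\ge\rho$.

*Suppose $\dim K\le1$.* Then $g/\xi\ge1-\beta$, strictly if $K=0$. By (11), it suffices to show $L\ge\beta$, and we may assume $\beta>0$. Since $m\ge3$, we have $\theta\ge q/[3]\ge q^{-2}$. By (F2), Lemma 9 applies with $U=K_W$ and $\tau=\theta$ for every $W$.

If some $K_W$ is a hyperplane of $A$, it has dimension $k-1\ge3$, so
$$L\ge q^{-2}\ge\beta.$$
Otherwise, $\beta>0$ still ensures that some $K_W$ has dimension at least two. By (12),
$$L\ge\tfrac12q^{-2}\ge2q^{-4}\ge\beta.$$

All the hypotheses of Lemma 4 hold, so $\mathcal F$ is a star. This completes the proof of Theorem 1. ∎

## 8. The corollary and sharpness

**Proof of Corollary 2.** Part (a), and part (b) for $r\le k$, follow directly from Theorem 1.

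Let $r=k+1$. If a member $A$ has zero kernel, choose $k$ neighbours whose hyperplanes in $A$ have zero intersection. Together with $A$, they form a $(k+1)$-cluster. So in a family with no $(k+1)$-cluster, every member has nonzero kernel. Lemmas 3 and 4, with $w=\omega_0$, give the result. ∎

**Sharpness.** If $n<rk/(r-1)$, then any $r$ $k$-spaces have a common point. So the lower bounds on $n$ are necessary.

For the other restrictions, fix $q$ and $k\ge2$, and let $Q=q^n\to\infty$. There are $\Theta(Q^k)$ $k$-spaces, and a star has $\Theta(Q^{k-1})$ members.

Fix $r\ge k+2$. There are $O(Q^{2k})$ $r$-clusters. Keep each $k$-space independently with probability $\varepsilon Q^{-k/(r-1)}$, for a small constant $\varepsilon>0$, and delete one space from each surviving cluster. For some outcome, this leaves an $r$-cluster-free family of size $\Omega(Q^{k-k/(r-1)})$, which exceeds the size of a star.

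In a $d$-simplex $A_0,\dots,A_d$, choose a point $p_i$ of $\bigcap_{j\ne i}A_j$ for each $i$. These points are independent, since $A_i$ contains all of them except $p_i$. Hence there are no $d$-simplices when $d>k$. When $d=k$, the points determine the simplex, so there are $O(Q^{k+1})$ simplices. The same deletion argument, with probability $\varepsilon Q^{-1/k}$, gives a $k$-simplex-free family of size $\Omega(Q^{k-1/k})$.

Thus neither $r\le k+1$ nor $d<k$ can be relaxed.
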